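\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{\sc Definitions}
\theoremstyle{remark}
\newtheorem{noname}[theorem]{}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\tl}{{\vartriangleleft}}
\newcommand{\tr}{{\vartriangleright}}

\begin{document}
\title{Weak Projections from Left Coideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni, Menini and \c{S}tefan proved that a bialgebra $A$ in a semisimple
braided category has a weak projection onto a formally smooth Hopf subalgebra
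$B$ if $A$ is the direct limit of its $B$-adic filtration. We give a short,
self-contained proof that uses neither Hochschild cohomology nor Hopf modules;
see Theorem~\ref{te:main}. It constructs a left coideal $R_n$ such that
$R_n\ot B$ is the $n$th term of the filtration, by choosing one direct
complement at each step. Like the original proof, it uses the direct limit as
a limit of $B$-modules, and we show that the conclusion forces this. We also
recover the description of $A$ as a cross product; see Theorem~\ref{te:cross}.
\end{abstract}
\maketitle

\section*{Introduction}

A bialgebra $A$ can often be rebuilt from a Hopf subalgebra $B$ and a
complementary factor $R$. Radford \cite{Ra} did this when the inclusion of $B$
has a bialgebra retraction. Schauenburg \cite{Sc} showed that a $B$-linear
coalgebra retraction, called a weak projection, already gives a decomposition
$A\simeq R\ot B$. Decompositions of this kind in braided categories were
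studied by Bespalov and Drabant \cite{BD}.

Over a field, a weak projection exists if $B$ contains the coradical of $A$
and is formally smooth as a coalgebra. This goes back to Masuoka \cite{Ma1},
Masuoka and Oka \cite{MO}, and Ardizzoni \cite{Ar}; an exposition is given in
\cite[Section 3]{Ma2}. Ardizzoni, Menini and \c{S}tefan extended the result to
semisimple braided categories in \cite[Theorem 1.12]{AMS2}. They transfer
formal smoothness to the category of $B$-modules, by means of separable
functors and an equivalence for Hopf bicomodules. They then split the $B$-adic
filtration by the structure theorem for Hopf modules, and finally apply the
lifting theorem for Hochschild extensions \cite[Theorem 4.16]{AMS1}. The other
proofs known to us also rest on Hopf modules and Hochschild $2$-cocycles, as
does the recent treatment of commutative Hopf algebras in \cite{EMS}.

We give a simpler proof of \cite[Theorem 1.12]{AMS2} by constructing the
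factor $R$ first. Suppose that the $n$th term of the filtration is
$R_n\ot B$, for a left coideal $R_n$. Formal smoothness makes $B/\one$ an
injective $B$-comodule, so it has a complement in the largest $B$-comodule
contained in $A/R_n$. Any such complement can be taken as $R_{n+1}/R_n$
(Proposition~\ref{pr:coideals}). The projection is then $\varepsilon\ot B$,
and it is comultiplicative because $R_n$ is a left coideal. No obstruction
cocycle arises. The whole proof is in Sections~\ref{se:comodules}
and~\ref{se:existence}. It starts from the definitions and quotes only
elementary facts on comodules and abelian categories.

One point about the hypotheses needs care. In \cite[Theorem 1.12]{AMS2} the
direct limit is assumed in the base category, but the last step of the proof
uses it in the category of $B$-modules. We use it in the same way, and make
this explicit. The two conditions agree whenever $(-)\ot B$ preserves the
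limit; we do not know whether they always agree. We prove, however, that they
agree as soon as some weak projection exists. Hence our construction works in
every case in which the conclusion of that theorem holds; see (\ref{nn:limit}).

Several ingredients are borrowed. The isomorphism in (\ref{nn:gamma}) is the
usual Galois map, and the sequence (\ref{eq:schanuel}) comes from the proof of
Schanuel's lemma. Testing smoothness of a Hopf algebra on one-sided
(co)modules is a known device \cite{Ar}, \cite[Remark 3.2]{Ma2}. When $B$ is
the coradical, the link between $R$ and the injective envelope of the trivial
comodule appears, for the associated graded Hopf algebra, in \cite{AD}.
Section~\ref{se:cross} is a complement to the main proof. It adapts the Hopf
module theorem \cite[Theorem 4.1.1]{Sw} and the computations of \cite{Sc} to
prove the claim about limits, and to recover \cite[Theorem 2.12]{AMS2}.

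\section{Comodules in a braided category $\M$}\label{se:comodules}

\begin{noname}\label{nn:setting}
We fix the following data.
\begin{enumerate}
\item[1)] $(\M,\ot,\one,c)$ is a braided monoidal category, written as if it
were strict. It is abelian, all its objects are projective, and $\ot$ is
additive in each variable. Thus short exact sequences in $\M$ split, all
objects are injective, and $\ot$ is exact in each variable.

\item[2)] $(A,m,u,\Delta,\varepsilon)$ is a bialgebra in $\M$, and
$\sigma:B\to A$ is the inclusion of a sub-bialgebra with antipode $S$. The
structure maps of $B$ are denoted by the same letters as those of $A$. We
regard $\one$ as a subobject of $B$ via $u$, and put $\Bb:=B/\one$.

\item[3)] $\M_B$ is the category of right $B$-modules, with the diagonal
action on tensor products. The action on $A$ is $\mu:=m(A\ot\sigma)$.

\item[4)] $q:A\to A/B$ is the quotient map. The \emph{$B$-adic filtration}
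consists of the objects
\[
A_n:=B^{\wedge^{n+1}}=\Ker\bigl(A\longrightarrow A^{\ot(n+1)}
\longrightarrow(A/B)^{\ot(n+1)}\bigr),\qquad n\geq0,
\]
where the maps are the iterated comultiplication and $q^{\ot(n+1)}$.
\end{enumerate}
Both maps in 4) are $B$-linear, so $A_n$ is a $B$-submodule of $A$. Let
$q_n:A\to A/A_n$ be the quotient map. Coassociativity and exactness of $\ot$
give
\begin{equation}\label{eq:wedge}
A_0=B,\qquad A_{n+1}=\Ker[(q\ot q_n)\Delta]=\Ker[(q_n\ot q)\Delta].
\end{equation}
\end{noname}

\begin{definitions}
A \emph{right weak projection} is a right $B$-linear coalgebra morphism
$\pi:A\to B$ with $\pi\sigma=\Id_B$.

The coalgebra $B$ is \emph{formally smooth} if the bicomodule
$\Omega:=\operatorname{Coker}(\Delta:B\to B\ot B)$ is injective with respect
to the bicomodule morphisms that have a retraction in $\M$. This holds if $B$
is coseparable, since $\Omega$ is then a direct summand of the cofree
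bicomodule $B\ot B$.
\end{definitions}

\begin{noname}
The left comodules over a coalgebra $C$ in $\M$ form an abelian category, whose
kernels and cokernels are computed in $\M$. The \emph{cofree} comodule
$C\ot V$, with coaction $\Delta_C\ot V$, is injective. Indeed, $V$ is injective
in $\M$, and $f\mapsto(C\ot f)\rho_X$ is a bijection from the morphisms
$X\to V$ in $\M$ to the colinear morphisms $X\to C\ot V$.

For a left $A$-comodule $(X,\rho_X)$ we put
\[
\omega X:=\Ker[(q\ot X)\rho_X].
\]
This is a subcomodule of $X$, since $(q\ot X)\rho_X$ is colinear when $A$
coacts on the first factor of $(A/B)\ot X$. Its coaction takes values in
$B\ot\omega X$, so $\omega X$ is a $B$-comodule. The functor $\omega$ is
additive, and $\omega Y=Y\cap\omega X$ for every subcomodule $Y$ of $X$.

A \emph{left coideal} is a subcomodule of $A$. We have $B\subseteq\omega A$,
and applying $(A/B)\ot\varepsilon$ gives the reverse inclusion. By
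(\ref{eq:wedge}) and induction, each $A_n$ is a left coideal, and
\begin{equation}\label{eq:layers}
\omega A=B,\qquad\omega(A/A_n)=A_{n+1}/A_n.
\end{equation}
\end{noname}

\begin{noname}\label{nn:gamma}
For a right $B$-module $(U,\mu_U)$ and a left $B$-comodule $(V,\rho_V)$, let
\[
\gamma_{U,V}:=(\mu_U\ot V)(U\ot\rho_V):U\ot V\to U\ot V.
\]
This morphism is natural in $U$ and $V$. By the antipode axioms it is
invertible, with inverse $(\mu_U\ot V)(U\ot S\ot V)(U\ot\rho_V)$.

If $X$ is a left $A$-comodule, we give $X\ot B$ the codiagonal $A$-coaction.
By definition, this is
\begin{equation}\label{eq:codiagonal}
\rho_{X\ot B}=\gamma_{A,V}(\rho_X\ot B),
\end{equation}
where $V$ is $X\ot B$ with the $B$-coaction $(c_{X,B}\ot B)(X\ot\Delta)$. By
the bialgebra axioms, $\mu:A\ot B\to A$ and its section $A\ot u$ are colinear.
\end{noname}

\noindent The antipode enters the main proof only through the first of the
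next two lemmas, and formal smoothness only through the second.

\begin{lemma}\label{le:tensor}
a) For every left $A$-comodule $X$ we have $\omega(X\ot B)=\omega X\ot B$.

b) The codiagonal $A$-comodule $A\ot B$ is injective.
\end{lemma}

\begin{proof}
a) Since $q$ is $B$-linear, (\ref{eq:codiagonal}) gives
\[
(q\ot X\ot B)\rho_{X\ot B}=\gamma_{A/B,V}\bigl[(q\ot X)\rho_X\ot B\bigr].
\]
Take kernels, using that $\gamma_{A/B,V}$ is invertible and $(-)\ot B$ is
exact.

b) The isomorphism $\gamma_{A,B}$ equals
$(A\ot\varepsilon\ot B)\rho_{A\ot B}$. It is therefore colinear from the
codiagonal comodule $A\ot B$ to the cofree one.
\end{proof}

\begin{lemma}\label{le:smooth}
If $B$ is formally smooth, then $\Bb$ is an injective left $B$-comodule.
\end{lemma}

\begin{proof}
For a $B$-bicomodule $Y$ with right coaction $\delta_Y$, put
$Y^{co}:=\Ker(\delta_Y-Y\ot u)$. This defines an additive functor to left
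$B$-comodules, and $(W\ot B)^{co}=W\ot\one$ for every left $B$-comodule $W$.

The sequence $0\to B\to B\ot B\to\Omega\to0$ is split by $\varepsilon\ot B$ as
a sequence of right comodules. Hence $0\to\one\to B\to\Omega^{co}\to0$ is
exact, that is, $\Omega^{co}\simeq\Bb$. By formal smoothness, the two-sided
coaction $\Omega\to B\ot\Omega\ot B$ has a bicolinear retraction. Thus $\Bb$
is a direct summand of the cofree comodule
$(B\ot\Omega\ot B)^{co}=B\ot\Omega$.
\end{proof}

\section{Weak projections from left coideals}\label{se:existence}

We remain in the setting of (\ref{nn:setting}). The main step is to factorize
each term of the filtration.

\begin{proposition}\label{pr:coideals}
Suppose that $\Bb$ is an injective left $B$-comodule. Then there are left
coideals $\one=R_0\subseteq R_1\subseteq\cdots$ of $A$ such that
$R_n\cap B=\one$ and $\mu$ restricts to an isomorphism $R_n\ot B\to A_n$.
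\end{proposition}

\begin{proof}
The case $n=0$ is clear. Assume that $R:=R_n$ has been constructed, and let
$N:=\Ker(\mu:A\ot B\to A)$. Since $\mu$ is an epimorphism that maps $R\ot B$
isomorphically onto $A_n$, the snake lemma gives an exact sequence of
$A$-comodules
\begin{equation}\label{eq:schanuel}
0\longrightarrow N\longrightarrow(A/R)\ot B\xrightarrow{\ \bar\mu\ }A/A_n
\longrightarrow0.
\end{equation}
As $\mu$ has a colinear section, $N$ is a direct summand of $A\ot B$. It is
injective by Lemma~\ref{le:tensor}\,b), so (\ref{eq:schanuel}) splits and
stays exact under $\omega$. By Lemma~\ref{le:tensor}\,a) and
(\ref{eq:layers}), we obtain the exact sequence
\begin{equation}\label{eq:socle}
0\longrightarrow\omega N\longrightarrow\omega(A/R)\ot B
\xrightarrow{\ \bar\mu\ }A_{n+1}/A_n\longrightarrow0.
\end{equation}
Since $R\cap B=\one$, the image of $B$ in $A/R$ is a copy of $\Bb$, contained
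in $\omega(A/R)$. Moreover $\omega N=N\cap\omega(A\ot B)=N\cap(B\ot B)$ is the
kernel of the multiplication of $B$, so
$B\ot B=\omega N\oplus(\one\ot B)$. Therefore the image of $\omega N$ in
(\ref{eq:socle}) is exactly $\Bb\ot B$.

As $\Bb$ is injective, it has a complement in the $B$-comodule $\omega(A/R)$.
In other words, there is a left coideal $R_{n+1}\supseteq R$ with
\[
\omega(A/R)=\Bb\oplus R_{n+1}/R.
\]
Then $R_{n+1}\cap B=R\cap B=\one$. By (\ref{eq:socle}), $\bar\mu$ maps
$(R_{n+1}/R)\ot B$ isomorphically onto $A_{n+1}/A_n$. By the five lemma, $\mu$
maps $R_{n+1}\ot B$ isomorphically onto $A_{n+1}$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem 1.12]{AMS2}}]\label{te:main}
Let $\M$, $A$ and $B$ be as in (\ref{nn:setting}). Suppose that $B$ is
formally smooth as a coalgebra in $\M$, or just that $\Bb$ is an injective
left $B$-comodule. If $A$ is the direct limit of $(A_n)_{n\geq0}$ in $\M$,
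then $\sigma$ has a coalgebra retraction $\pi:A\to B$ which is right
$B$-linear on every $A_n$. If this limit is also a direct limit in $\M_B$,
then $\pi$ is a right weak projection.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:smooth}, Proposition~\ref{pr:coideals} applies. Let
$i_n:R_n\to A$ be the inclusion, and put $j_n:=\mu(i_n\ot B)$. Then $j_n$ is a
$B$-linear isomorphism from the free module $R_n\ot B$ onto $A_n$. The
morphisms $\varepsilon i_n\ot B:R_n\ot B\to B$ are $B$-linear and compatible
with the inclusions. Hence there is a unique $\pi:A\to B$ such that
\[
\pi j_n=\varepsilon i_n\ot B\qquad\text{for all }n.
\]
It is $B$-linear on each $A_n$, and it is $B$-linear on $A$ if the limit is
one in $\M_B$. For $n=0$ we get $\pi\sigma=\Id_B$. Since $j_n$ is colinear,
\begin{align*}
(A\ot\pi)\Delta j_n&=(A\ot\pi j_n)\rho_{R_n\ot B}
=(A\ot\varepsilon i_n\ot B)\rho_{R_n\ot B}\\
&=\gamma_{A,B}(i_n\ot B)=(j_n\ot B)(R_n\ot\Delta).
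\end{align*}
Applying $\pi\ot B$ yields
$(\pi\ot\pi)\Delta j_n=\varepsilon i_n\ot\Delta=\Delta\pi j_n$. We also have
$\varepsilon\pi j_n=\varepsilon i_n\ot\varepsilon=\varepsilon j_n$. The $j_n$
are jointly epimorphic, so $\pi$ is a coalgebra morphism.
\end{proof}

\begin{noname}\label{nn:limit}
The condition in the last sentence of the theorem is not stated in
\cite[Theorem 1.12]{AMS2}. It is used there when \cite[Theorem 4.16]{AMS1} is
applied to the category $\M_B$. It holds whenever the morphisms
$A_n\ot B\to A\ot B$ are jointly epimorphic, because $B$-linearity can then be
tested on each $A_n$. This covers finite filtrations, and all categories in
which $(-)\ot B$ preserves direct limits.

We have not deduced the condition from additivity of $\ot$ alone. But
Proposition~\ref{pr:limit} shows that it follows from the existence of any
weak projection. So, under the hypotheses of \cite[Theorem 1.12]{AMS2} read
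literally, the morphism $\pi$ above is a weak projection whenever there is one.
\end{noname}

\noindent The applications in \cite[Corollaries 1.13 and 1.14]{AMS2} follow at
once. The first is due to Ardizzoni \cite{Ar}.

\begin{corollary}
In each of the following cases, a bialgebra $A$ in $\M$ has a right weak
projection onto its Hopf subalgebra $B$.

a) $\M$ is the category of vector spaces over a field, and $B$ is formally
smooth and contains the coradical of $A$.

b) $\M$ is the category of right comodules over a cosemisimple
coquasitriangular Hopf algebra $H$, $B$ is the coradical of $A$, and $H$
coacts trivially on $B$.
\end{corollary}

\begin{proof}
In both cases $\ot$ preserves direct limits. Also $A=\bigcup_nA_n$, since
$A_n$ contains the $n$th term of the coradical filtration. In case b) the
coalgebra $B$ is cosemisimple, so $\Bb$ is a direct summand of the left
$B$-comodule $B$. The splitting lies in $\M$ because $H$ coacts trivially, and
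hence $\Bb$ is injective. Now apply Theorem~\ref{te:main}.
\end{proof}

\section{Bialgebras with a weak projection}\label{se:cross}

\begin{noname}\label{nn:weak}
In this section $\M$ need not be semisimple: it suffices that it is abelian
and that $\ot$ is exact in each variable. Let $A$ and $B$ be as in
(\ref{nn:setting}), and let $\pi:A\to B$ be any right weak projection. Then
$\delta:=(A\ot\pi)\Delta$ is a $B$-linear right coaction of $B$ on $A$. Let
$i:R\to A$ be the equalizer of $\delta$ and $A\ot u$. Both are left
$A$-colinear maps to the cofree comodule $A\ot B$, so $R$ is a left coideal.
\end{noname}

\begin{lemma}\label{le:factor}
The morphism $\Phi:=\mu(i\ot B):R\ot B\to A$ is an isomorphism. The retraction
$p:=(R\ot\varepsilon)\Phi^{-1}$ of $i$ satisfies $\Phi^{-1}=(p\ot\pi)\Delta$
and $ip=\mu(A\ot S)\delta$.
\end{lemma}

\begin{proof}
Put $\gamma:=\gamma_{A,B}$ and $\Gamma:=\gamma_{A\ot B,B}$. Linearity of
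$\delta$ and coassociativity give, respectively,
\[
\Gamma(\delta\ot B)=(\delta\ot B)\gamma,\qquad
\Gamma(A\ot u\ot B)=(A\ot\Delta)\gamma.
\]
So $\gamma$ maps $R\ot B$ isomorphically onto the equalizer of $\delta\ot B$
and $A\ot\Delta$. As for any comodule, this equalizer is $\delta:A\to A\ot B$,
with retraction $A\ot\varepsilon$. Hence
$\Phi=(A\ot\varepsilon)\gamma(i\ot B)$ is invertible, and
$\delta\Phi=\gamma(i\ot B)=(\Phi\ot B)(R\ot\Delta)$. Composing this equality
with $p\ot B$ and with $\mu(A\ot S)$ gives the two formulas.
\end{proof}

\begin{proposition}\label{pr:limit}
In the setting of (\ref{nn:weak}), if $A$ is the direct limit of
$(A_n)_{n\geq0}$ in $\M$, then it is also their direct limit in $\M_B$.
\end{proposition}

\begin{proof}
Let $X\in\M_B$, and let $f:A\to X$ be $B$-linear on every $A_n$. We must show
that $f$ is $B$-linear. By the last description in (\ref{eq:wedge}) and
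induction, $A_n$ is also a right coideal, so $\delta$ maps $A_n$ into
$A_n\ot B$. Thus $ip=\mu(A\ot S)\delta$ preserves $A_n$, and
$(i\ot B)\Phi^{-1}=(ip\ot B)\delta$ maps $A_n$ into $A_n\ot B$. It follows that
$f=f\mu(i\ot B)\Phi^{-1}$ agrees on every $A_n$ with the $B$-linear morphism
$\mu_X(fi\ot B)\Phi^{-1}$. The two are therefore equal.
\end{proof}

\begin{noname}\label{nn:data}
As in \cite[2.11]{AMS2}, consider the morphisms
\begin{align*}
m_R&:=pm(i\ot i),&\xi&:=\pi m(i\ot i),&\Delta_R&:=(p\ot p)\Delta i,\\
\tr&:=pm(\sigma\ot i),&\tl&:=\pi m(\sigma\ot i),&\lambda&:=(\pi\ot p)\Delta i.
\end{align*}
To shorten the formulas we put $D:=(R\ot\lambda)\Delta_R$ and
\begin{align*}
\Psi&:=(\tr\ot\tl)(B\ot c_{B,R}\ot R)(\Delta\ot\Delta_R),\\
\chi&:=[m_R(R\ot\tr)\ot\xi](R\ot B\ot c_{R,R}\ot R)(D\ot\Delta_R).
\end{align*}
\end{noname}

\begin{theorem}[{\cite[Theorem 2.12]{AMS2}}]\label{te:cross}
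With the notation of (\ref{nn:weak}) and (\ref{nn:data}):

1) $(R,\Delta_R,\varepsilon i)$ is a coalgebra, and $p$ is a coalgebra
morphism.

2) The bialgebra structure that $\Phi$ induces on $R\ot B$ has unit
$pu\ot u$, counit $\varepsilon i\ot\varepsilon$, and
\begin{align*}
m_{R\rtimes B}&=(R\ot m)(\chi\ot m)(R\ot\Psi\ot B),\\
\Delta_{R\rtimes B}&=(R\ot m\ot R\ot B)(R\ot B\ot c_{R,B}\ot B)(D\ot\Delta).
\end{align*}
\end{theorem}

\begin{proof}
The definition of $p$ gives $p\mu=p\ot\varepsilon$. Composing with $\Phi$, or
with $A\ot\Phi$ in the last case, we deduce
\begin{equation}\label{eq:p}
(p\ot p)\Delta=\Delta_Rp,\qquad\varepsilon=\varepsilon ip,\qquad
pm=pm(A\ot ip).
\end{equation}
Since $p$ is an epimorphism, the first two equalities prove 1).

The unit and counit in 2) are $\Phi^{-1}u$ and $\varepsilon\Phi$. As $R$ is a
left coideal, $\Delta i=(A\ot ip)\Delta i$. Therefore
\[
(\Phi^{-1}\ot p)\Delta i=[p\ot(\pi\ot p)\Delta]\Delta i
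=(p\ot\lambda p)\Delta i=D,
\]
and so $\Delta i=(\Phi\ot i)D$. The formula for $\Delta_{R\rtimes B}$ follows,
because $\Delta$ is $B$-linear. Next, by the bialgebra axiom, the coideal
property and (\ref{eq:p}),
\begin{align*}
\Phi^{-1}m(A\ot i)&=(pm\ot\pi m)(A\ot c_{A,A}\ot A)(\Delta\ot\Delta i)\\
&=[pm(A\ot i)\ot\pi m(A\ot i)](A\ot c_{A,R}\ot R)(\Delta\ot\Delta_R).
\end{align*}
Composing with $\sigma\ot R$ gives $m(\sigma\ot i)=\Phi\Psi$. Composing with
$i\ot R$ gives $m(i\ot i)=\Phi\chi$, since $\Delta i=(\Phi\ot i)D$ and, by
(\ref{eq:p}), $pm(\Phi\ot i)=m_R(R\ot\tr)$. These two relations and
associativity yield $m(\Phi\ot\Phi)=\Phi m_{R\rtimes B}$.
\end{proof}

\end{document}
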